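\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{property}{Property}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Tor}{\operatorname{Torsion}}

\title{On chords and points of zero torsion for negative-torsion maps of the annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of Florio's theorem that a negative-torsion map of the annulus has a point of zero torsion on each $\mathcal{C}^1$ essential curve. The proof follows the direction of the chords issued from a lowest point of the iterated curve. It also yields her results on continuous graphs and on invariant curves, and an explicit example shows that the theorem fails for general $\mathcal{C}^0$ essential curves.
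\end{abstract}

\section{Introduction}

Write $\T=\R/\Z$ and $\A=\T\times\R$, and let $(f_t)_{t\in[0,1]}$ be an isotopy of $\mathcal{C}^1$ diffeomorphisms of $\A$ going from the identity to a map $f$. Along the orbit of a point $z$, the differentials of the isotopy rotate the tangent vectors. The mean speed of this rotation, when it exists, is the \emph{torsion} of $z$, written $\Tor(f,z)$. This invariant goes back to D.~Ruelle \cite{Rue85}.

For conservative twist maps, Mather \cite{Mat84} and Angenent \cite{Ang88} related torsion to the Morse index of the action, which produces orbits of zero torsion. Crovisier \cite{Cro03} constructed such orbits by topological methods, without any conservative assumption. A.~Florio \cite{Flo20} then considered the wider class of \emph{negative-torsion maps}, those for which, at every point, the vertical vector turns by a negative angle between times $0$ and $1$. Our purpose is to give a simpler proof of her main result.

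\begin{theorem}[Theorem 1.1 in \cite{Flo20}]\label{main}
If $f:\A\to\A$ is a negative-torsion map, then every $\mathcal{C}^1$ essential curve contains a point $z$ with $\Tor(f,z)=0$.
\end{theorem}

\noindent Horizontal circles are essential curves, and this gives the following consequence.

\begin{corollary}[Corollary 1.1 in \cite{Flo20}]\label{dim}
The points of zero torsion of a negative-torsion map form a set of Hausdorff dimension at least $1$.
\end{corollary}

The main difficulty is to find, for each $n$, a point of the curve $\gamma$ whose tangent vector has turned by a bounded amount at time $n$. In \cite{Flo20} this is done by following the highest points of $f_t\circ\gamma$ as $t$ grows. Since these points may jump, one compares two of them by applying the Turning Tangent Theorem to an auxiliary closed curve, and then proves that a certain integer-valued function of $t$ is continuous. For horizontal circles, \cite{Flo20} offers a second argument, through the mean value theorem for linking numbers of \cite{Flo19}, which also rests on the Turning Tangent Theorem. A higher-dimensional analogue, for conformally symplectic isotopies twisting the vertical, is obtained by Arnaud, Florio and Roos \cite{AFR24} by means of graph selectors.

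Our idea is to deform the tangent vector of the lifted curve, through chords, into the chord spanning one full period. This last chord is horizontal and does not move during the isotopy. At a lowest point, all the intermediate chords lie in the upper half-plane, so they cannot wind. This gives the bound at once. No extremal point has to be followed in time, and we need neither the Turning Tangent Theorem nor the Jordan curve theorem.

The ingredients have the following origins. The overall scheme (points of extremal height, monotonicity, compactness) is that of \cite{Flo20}, where the use of extremal height is credited to Le Calvez \cite{LC91}. Looking at chords from an extremal point is the device of Hopf's proof of the Turning Tangent Theorem \cite{Hop35}. Chords are joined to tangent vectors along an isotopy by B\'eguin and Rezig Boubaker \cite[Section 3]{BB13}. Florio \cite[Section 2]{Flo19} does the same, and uses the chord of one period, to show that torsion is independent of the isotopy. Our contribution is to combine these devices in Proposition \ref{chord}.

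Florio asks whether Theorem \ref{main} holds for continuous curves, and proves that it does for graphs \cite[Subsection 3.3]{Flo20}. We recover the case of graphs (Theorem \ref{graph}) and answer the general question in the negative.

\begin{theorem}\label{counter}
There is a real-analytic negative-torsion map with an invariant $\mathcal{C}^0$ essential curve that contains no point of zero torsion.
\end{theorem}

\noindent Her version of Birkhoff's theorem also follows quickly from our two propositions.

\begin{theorem}[Theorem 1.2 in \cite{Flo20}]\label{birk}
If a negative-torsion map $f$ leaves a $\mathcal{C}^1$ essential curve invariant and is non-wandering on it, then this curve is the graph of a $\mathcal{C}^1$ function.
\end{theorem}

Section \ref{s2} contains the definitions and the one property of torsion that we need. Theorem \ref{main} is proved in Section \ref{s3}, and its proof is complete at the end of Subsection \ref{s31}. Continuous curves are treated in Subsection \ref{s32}, and Theorem \ref{birk} in Section \ref{s4}.

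\section{Notation, definitions and a first property of torsion}\label{s2}

Tangent vectors to $\A$ are identified with vectors of $\R^2$, and the \emph{height} of a point is its second coordinate. Let $\chi=(0,1)$. For $v\neq0$, we write $\theta(\chi,v)\in\T$ for the counterclockwise angle from $\chi$ to $v$, the unit being the full turn. A \emph{measure} of this angle is a real number representing it. Thus $v$ is vertical exactly when its measures lie in $\frac12\Z$, and $v$ has non-negative second coordinate exactly when it has a measure in $[-\frac14,\frac14]$. Recall that a continuous map from a convex set to $\T$ (respectively to $\A$) lifts to a continuous map to $\R$ (respectively to $\R^2$).

Fix an isotopy $(f_t)_{t\in[0,1]}$ from the identity to $f$, continuous for the compact-open $\mathcal{C}^1$ topology, and extend it to $t\in\R_+$ by the rule $f_{t+1}=f_t\circ f$. Torsion does not depend on this choice \cite{Flo19}, but we shall not use that fact.

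\begin{definition}
Let $z\in\A$ and $\xi\in T_z\A\setminus\{0\}$. A \emph{determination} for $(z,\xi)$ is a continuous function $\alpha:\R_+\to\R$ such that $\alpha(t)$ is a measure of $\theta(\chi,Df_t(z)\xi)$ for all $t$. It is unique up to an additive integer. We set
$$
\Tor_n(f,z,\xi)=\frac{\alpha(n)-\alpha(0)}{n},\qquad \Tor(f,z)=\lim_{n\to+\infty}\Tor_n(f,z,\xi),
$$
provided the limit exists. We call $f$ a \emph{negative-torsion map} if $\Tor_1(f,z,\chi)<0$ for all $z\in\A$.
\end{definition}

\begin{definition}
A $\mathcal{C}^0$ (respectively $\mathcal{C}^1$) \emph{essential curve} is a non-contractible $\mathcal{C}^0$ (respectively $\mathcal{C}^1$) embedding $\gamma:\T\to\A$. In the $\mathcal{C}^1$ case, $\gamma'$ therefore never vanishes. We also regard $\gamma$ as a $1$-periodic map on $\R$, and we put $\gamma_t=f_t\circ\gamma$.
\end{definition}

\noindent The following fact is standard (compare Properties 2.1 and 2.2 in \cite{Flo20}).

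\begin{property}\label{order}
Let $\alpha,\beta$ be determinations for $(z,\xi)$ and $(z,\eta)$. If $\alpha(0)\leq\beta(0)$, then $\alpha\leq\beta$ on $\R_+$. Moreover, the existence and the value of $\Tor(f,z)$ do not depend on the vector used.
\end{property}

\begin{proof}
Since $Df_t(z)$ is linear and invertible, $\alpha(t)-\beta(t)\in\frac12\Z$ if and only if $\xi$ and $\eta$ are collinear, a condition which does not involve $t$. So the continuous function $\alpha-\beta$ is either constant or confined between two consecutive elements of $\frac12\Z$, which it does not reach. Both assertions follow.
\end{proof}

\section{Points of zero torsion on essential curves}\label{s3}

We deduce Theorem \ref{main} from two propositions. The first holds without the negative-torsion assumption, and is proved in Subsection \ref{s31}.

\begin{proposition}\label{chord}
Let $\gamma$ be a $\mathcal{C}^1$ essential curve. There is a continuous function $\alpha:\R_+\times\R\to\R$ such that $\alpha(t,s)$ is a measure of $\theta(\chi,\gamma_t'(s))$ for all $(t,s)$, and
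$$
|\alpha(t,s)|\leq\tfrac14\qquad\text{whenever $\gamma_t(s)$ is a point of minimal height of $\gamma_t$.}
$$
\end{proposition}

\noindent The second, a form of Property 2.4 in \cite{Flo20}, says that the vertical can be crossed in one direction only.

\begin{proposition}\label{barrier}
Let $f$ be a negative-torsion map and let $\alpha$ be a determination for $(z,\xi)$. For all $n\in\N$ and $c\in\frac12\Z$,
$$
\alpha(n)\leq c\quad\Longrightarrow\quad\alpha(n+1)<c.
$$
\end{proposition}

\begin{proof}
Put $z_n=f^n(z)$. The function $t\mapsto\alpha(n+t)$ is a determination for $(z_n,Df^n(z)\xi)$. Let $\beta$ be the determination for $(z_n,\chi)$ with $\beta(0)=0$. Then $c+\beta$ is a determination for $(z_n,\chi)$ or for $(z_n,-\chi)$. If $\alpha(n)\leq c$, Property \ref{order} gives
\[
\alpha(n+1)\leq c+\beta(1)=c+\Tor_1(f,z_n,\chi)<c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
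Let $\alpha$ be given by Proposition \ref{chord}. For each $s$, the function $\alpha(\cdot,s)$ is a determination for $(\gamma(s),\gamma'(s))$. The compact sets
$$
K_n=\{s\in[0,1] :\ \alpha(n,s)\geq-\tfrac12\},\qquad n\in\N,
$$
are non-empty, because $\gamma_n$ has a point of minimal height. Proposition \ref{barrier} with $c=-\frac12$ shows that $K_{n+1}\subset K_n$. Hence some $s$ belongs to all of them. Choose an integer $c\geq\alpha(0,s)$. By Proposition \ref{barrier} and induction,
\begin{equation}\label{bound}
-\tfrac12\leq\alpha(n,s)\leq c\qquad\text{for all }n\in\N.
\end{equation}
Dividing by $n$, we obtain $\Tor(f,\gamma(s))=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dim}]
By Theorem \ref{main} for the circles $\T\times\{r\}$, the height function maps the set of points of zero torsion onto $\R$. This function is Lipschitz, so it does not increase Hausdorff dimension.
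\end{proof}

\subsection{The chord argument: proof of Proposition \ref{chord}}\label{s31}

Lift the map $(t,s)\mapsto\gamma_t(s)$ to a continuous map $(t,s)\mapsto\Gamma_t(s)$ from $\R_+\times\R$ to $\R^2$. The vector $\Gamma_t(s+1)-\Gamma_t(s)$ lies in $\Z\times\{0\}$ and varies continuously, so it is a constant $(k,0)$. Since $\gamma$ is not contractible, $k\neq0$. It follows that each $\Gamma_t$ is injective: if $\Gamma_t(s)=\Gamma_t(s')$, then $s'-s\in\Z$ because $\gamma_t$ is injective on $\T$, and then $(s'-s)k=0$.

On the convex set $\R_+\times\R\times[0,1]$, consider the continuous map
$$
w(t,s,h)=\int_0^1\gamma_t'(s+uh)\,du=
\begin{cases}
\dfrac{\Gamma_t(s+h)-\Gamma_t(s)}{h}&\text{if }h>0,\\[8pt]
\gamma_t'(s)&\text{if }h=0.
\end{cases}
$$
It never vanishes, so $\theta(\chi,w)$ has a continuous real lift $a(t,s,h)$. As $w(t,s,1)=(k,0)$ is a constant horizontal vector, we can choose the lift so that $a(t,s,1)$ is constant and equal to $\frac14$ or $-\frac14$. Define $\alpha(t,s)=a(t,s,0)$.

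Suppose that $\gamma_t(s)$ has minimal height on $\gamma_t$. Then $w(t,s,h)$ has non-negative second coordinate for all $h\in[0,1]$. So the path $h\mapsto a(t,s,h)$ stays in the union of the disjoint intervals $[j-\frac14,j+\frac14]$, $j\in\Z$. It ends in $[-\frac14,\frac14]$, and therefore it also starts there.\hfill$\square$

\subsection{The case of $\mathcal{C}^0$ essential curves}\label{s32}

For graphs, the bound \eqref{bound} is uniform and passes to the limit.

\begin{theorem}[Theorem 3.1 in \cite{Flo20}]\label{graph}
If $f$ is a negative-torsion map, then the graph of any continuous function $\T\to\R$ contains a point of zero torsion.
\end{theorem}

\begin{proof}
The set
$$
E=\{z\in\A :\ -\tfrac12\leq n\Tor_n(f,z,\chi)\leq0\text{ for all }n\geq1\}
$$
is closed and consists of points of zero torsion. By uniform approximation and compactness, it is enough to show that $E$ meets every $\mathcal{C}^1$ graph $\gamma(s)=(s,\psi(s))$.

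Since $\gamma'$ has positive first coordinate, $\alpha(0,\cdot)$ takes its values in a single interval $(j-\frac12,j)$ with $j\in\Z$. Looking at a point of minimal height, we find $j=0$. Let $s$ satisfy \eqref{bound}, and let $\beta$ be the determination for $(\gamma(s),\chi)$ with $\beta(0)=0>\alpha(0,s)$. Property \ref{order} gives $\beta(n)\geq\alpha(n,s)\geq-\frac12$, and Proposition \ref{barrier} gives $\beta(n)\leq0$. Thus $\gamma(s)\in E$.
\end{proof}

A general continuous curve can spiral, and so avoid all points of zero torsion. Our example is a variation on the damped pendulum, whose sink has non-zero torsion (see the introduction of \cite{AFR24}). We join a repelling focus to an attracting one by two orbits going around the annulus in opposite directions.

\begin{proof}[Proof of Theorem \ref{counter}]
A homothety preserves angles, so we may work on $(\R/2\pi\Z)\times\R$. Let $(f_t)$ be the flow of the complete analytic vector field
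$$
\dot x=y+\sin x,\qquad \dot y=-\sin 2x,
$$
and let $f=f_1$. The points $p=(0,0)$ and $q=(\pi,0)$ are fixed. Under the linearized flow, a vector $(u,v)$ turns with angular velocity, in radians,
$$
\omega=\frac{u\dot v-v\dot u}{u^2+v^2}=-\frac{2u^2\cos2x+uv\cos x+v^2}{u^2+v^2}.
$$
For vertical vectors $\omega=-1$. So a determination starting from $0$ has negative derivative whenever it vanishes, and is negative for all $t>0$. Hence $f$ is a negative-torsion map. At $p$ and $q$ we have $\omega\leq-\frac12$ for every vector, so $\omega\leq-\frac14$ near these points. Consequently, no point whose forward orbit tends to $p$ or $q$ has zero torsion.

In the plane, let $S=\{\frac\pi2<x<\frac{3\pi}2\}$ and $L=\frac12y^2+\sin^2x$. We have $\dot L=2\sin^2x\cos x\leq0$ on $S$, and $L\geq1$ on $\partial S$. Let $\sigma$ be the solution with $\sigma(0)=(\frac\pi2,0)$. At time $0$ we have $L=1$ and $\dot x=1$, so $\sigma$ enters $S$ and $L$ immediately drops below $1$. From then on $\sigma$ stays in a compact subset of $S$. Its $\omega$-limit set is invariant and $L$ is constant on it. This set therefore lies in $\{x=\pi\}$, and invariance forces $y=\dot x=0$ there. Thus $\sigma(t)\to q$ as $t\to+\infty$.

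The reflection $(x,y)\mapsto(\pi-x,y)$ reverses the flow and fixes $\sigma(0)$. Hence $\sigma(t)\to p$ as $t\to-\infty$, and the whole of $\sigma$ lies in $\{-\frac\pi2<x<\frac{3\pi}2\}$. The vector field is odd, so $-\sigma$ is also a solution, going from $(0,0)$ to $(-\pi,0)$. The projections of $\sigma$ and $-\sigma$ to the annulus are distinct orbits, since only the second meets the line $x=-\frac\pi2$. Together with $p$ and $q$, they form an invariant embedded circle. It is essential, because it lifts to a path from $(-\pi,0)$ to $(\pi,0)$. Every forward orbit on it tends to $p$ or $q$, so it contains no point of zero torsion.
\end{proof}

\section{A Birkhoff-type theorem through torsion}\label{s4}

Recall that $f$ is non-wandering on an invariant curve if each non-empty open subset $W$ of the curve meets $f^n(W)$ for some $n\geq1$.

\begin{proof}[Proof of Theorem \ref{birk}]
Let $\gamma$ be the curve and let $\alpha$ be given by Proposition \ref{chord}. The difference $\alpha(t,s+1)-\alpha(t,s)$ is an integer, constant by continuity. At a point of minimal height its absolute value is at most $\frac12$, so it is zero. We may thus regard $\alpha(t,\cdot)$ as a function on $\T$. Put $\varphi=\alpha(0,\cdot)$.

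Write $f\circ\gamma=\gamma\circ g$. The diffeomorphism $g$ of $\T$ preserves orientation, because $f\circ\gamma$ is homotopic to the non-contractible loop $\gamma$. Hence $\gamma_1'(s)$ is a positive multiple of $\gamma'(g(s))$, and $\alpha(1,s)-\varphi(g(s))$ is a constant integer. Evaluating at a point of minimal height, we again find that it is zero. Proposition \ref{barrier} now reads
$$
\varphi(s)\leq c\quad\Longrightarrow\quad\varphi(g(s))<c\qquad\qquad(c\in\tfrac12\Z).
$$

Suppose that $\gamma'(s_0)$ is vertical, so that $c=\varphi(s_0)\in\frac12\Z$. Let $P=\{\varphi\leq c\}$ and $U=\{\varphi<c\}$. The non-empty compact set $g(P)$ is contained in the open set $U$, which misses $s_0$. As $\T$ is connected, the open set $W=U\setminus g(P)$ is non-empty. But $g^n(W)\subset g(P)$ for all $n\geq1$, which contradicts the non-wandering assumption.

So $\gamma'$ is nowhere vertical, and the first coordinate of $\gamma$ is a local $\mathcal{C}^1$ diffeomorphism of $\T$. Its degree is $\pm1$, as it is for every embedded essential circle. It is therefore a diffeomorphism, and $\gamma(\T)$ is a $\mathcal{C}^1$ graph.
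\end{proof}

\end{document}
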